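\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bP}{b\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Stochastic equations driven by general cylindrical semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

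\begin{document}
\maketitle

\begin{abstract}
We develop an existence and uniqueness theory for nonlinear stochastic equations in a separable Banach space $E$. The noise is any cylindrical semimartingale that is a good integrator, meaning that uniformly small integrands have integrals that are small in probability. No moments, independence or decomposition are assumed. For evolution equations with an arbitrary $C_0$-semigroup, and for Volterra equations, we prove that all Lipschitz equations are well posed if and only if the stochastic convolutions of bounded integrands have c\`adl\`ag versions. For stochastic differential equations we determine, in every $E$, the admissible concave moduli of continuity $\rho$ of the coefficient. Existence for all noises and uniqueness for all noises are each equivalent to the unboundedness of every Rademacher series whose $k$th term has norm $2^{-k}/\rho(2^{-k})$. In particular, It\^o's theorem on Lipschitz equations extends to all good integrators exactly when $E$ does not contain $c_0$. We give applications to semilinear equations in Hilbert spaces and in $L^p$.
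\end{abstract}

\emph{MSC2020 subject classifications.} Primary 60H15, 60H20; Secondary 60H05, 60G20, 46B09.

\section{Introduction}

The main reason for integrating with respect to a cylindrical process is to solve equations driven by it. For cylindrical Brownian motion this is done by a fixed point argument in a space of processes with finite moments. For a finite dimensional semimartingale one reduces to such an argument by stopping or by a change of measure \cite{Bi,MP,Pr}. Cylindrical noise without moments is much harder. For arbitrary cylindrical L\'evy processes in Hilbert spaces, predictable integrands were handled by Bod\'o and Riedle \cite{BoR}, and Lipschitz evolution equations only recently by Bod\'o, Cox, Jakubowski and Riedle \cite{BCJR}.

Beyond independent increments less is known. Fonseca-Mora \cite{FM} studied real-valued integrals with respect to general cylindrical semimartingales. He solved linear equations with additive noise in duals of nuclear spaces, for those noises that are \emph{good integrators}, and pointed to the lack of a general theory in Banach spaces. Earlier, Kurtz and Protter \cite{KP} had treated equations driven by good integrators on Banach spaces, under additional small-time and compactness hypotheses.

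Our objective is to show that the good integrator property is all that one needs from the noise, and to find the exact conditions on the remaining data of the equation. The definitions, and the facts on Rademacher series that we use, are collected in Section \ref{secPre}.

Section \ref{secInt} is devoted to the linear theory. In Section \ref{secCon} we show that if the state space $E$ does not contain $c_0$, then every good integrator integrates all bounded predictable processes, and the integral is continuous with respect to a finite measure on the predictable $\sigma$-algebra (Theorem \ref{thmInt}). In Section \ref{secConv} we prove, for every $E$, that stochastic convolutions have the same continuity as soon as they have c\`adl\`ag versions (Theorem \ref{thmConv}). Section \ref{secGood} provides two large classes of good integrators.

The main results are in Section \ref{secEq}. The first one, Theorem \ref{thmLip}, concerns equations such as
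\[
dY_t=AY_t\,dt+F(Y_{t-})\,dX_t ,
\]
where $A$ generates any $C_0$-semigroup on any separable Banach space. It states that the equation is well posed for every Lipschitz $F$, possibly random and path dependent, if and only if it has a c\`adl\`ag solution whenever $F$ is bounded and does not depend on $Y$. No estimate has to be verified. The reason is a form of Gronwall's lemma for convergence in probability. To grow from a tiny size to a fixed size, the difference of two approximate solutions must double many times. One of these doublings takes place on a predictable set of small measure, and the linear theory makes that improbable.

The second one, Theorem \ref{thmOsg}, concerns the equation $dY_t=F(Y_{t-})\,dX_t$ when $F$ has a concave modulus of continuity $\rho$. This equation is well posed for all good integrators provided that every Rademacher series $\sum_k r_kx_k$ in $E$ with $\norm{x_k}=2^{-k}/\rho(2^{-k})$ is unbounded. Otherwise existence and uniqueness both fail. For Lipschitz coefficients the condition says that $E$ does not contain $c_0$. In a Hilbert space it reads $\int_0^1u\rho(u)^{-2}du=\infty$, and in $L^p$, $p\geq2$, it reads $\int_0^1u^{p-1}\rho(u)^{-p}du=\infty$.

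In Section \ref{secApp} we deduce well-posedness of semilinear evolution equations in Hilbert spaces for every real-valued good integrator, and in $L^p$ for every cylindrical L\'evy process. Section \ref{secFin} compares our results and methods with the literature.

\section{Preliminaries}\label{secPre}

\subsection{Banach Spaces and Rademacher Series}

Throughout, $E\neq\{0\}$, $G$ and $\Phi$ are separable real Banach spaces. The pairing of $f\in E'$ and $x\in E$ is $\inner{f}{x}$. We denote by $N$ a countable \emph{norming set} in $E'$, so that $\norm{x}=\sup_{f\in N}|\inner{f}{x}|$ for all $x$. To \emph{contain} a space means to contain an isomorphic copy of it.

Let $(r_k)$ be a Rademacher sequence. We use three classical facts (see \cite{HNVW}, Chapter 6).
\begin{itemize}
\item[(R1)] If $\lambda_k$ are independent symmetric random variables with $|\lambda_k|\leq c$, then $\Exp\norm{\sum_{k\leq n}\lambda_kx_k}\leq c\,\Exp\norm{\sum_{k\leq n}r_kx_k}$ (contraction principle).
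\item[(R2)] There is an absolute constant $\kappa>0$ such that $\Prob(\norm{S}\geq\frac12\Exp\norm{S})\geq\kappa$ for every finite sum $S=\sum r_kx_k$ (Kahane and Paley--Zygmund inequalities).
\item[(R3)] If $E$ does not contain $c_0$, a Rademacher series with a.s. bounded partial sums converges a.s. (Hoffmann-J\o rgensen and Kwapie\'n \cite{Kw}).
\end{itemize}
By L\'evy's inequality, the partial sums are a.s. bounded if they are bounded in probability.

A \emph{modulus} is a continuous, concave, nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Then $u/\rho(u)$ is nondecreasing. In particular $\rho(2u)\leq2\rho(u)$ and $\rho(u)\leq\rho(1)(1+u)$. We write
\[
u_k=2^{-k},\qquad a_k=u_k/\rho(u_k),\qquad k\geq1 .
\]

\begin{definition}
A modulus $\rho$ is an \emph{Osgood modulus for $E$} if every sequence in $E$ with $\norm{x_k}=a_k$ for all $k$ satisfies $\sup_n\Exp\norm{\sum_{k\leq n}r_kx_k}=\infty$.
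\end{definition}

Positive multiples of an Osgood modulus are again Osgood moduli.

\begin{proposition}\label{propMod}\hfill
\begin{enumerate}
\item If $E$ contains $c_0$, it has no Osgood modulus. Otherwise $\rho(u)=u$ is one.
\item If $E$ has cotype $q\in[2,\infty)$, then $\rho$ is an Osgood modulus whenever
\begin{equation}\label{eqOsg}
\int_0^1\frac{u^{q-1}}{\rho(u)^q}\,du=\infty .
\end{equation}
This condition is also necessary if $q=2$ or if $E$ contains $\ell^q$.
\end{enumerate}
\end{proposition}
\begin{proof}
The sequence $(a_k)$ is bounded, so multiples of a $c_0$-basis give the first assertion in (1). The second follows from (R3). Since $u/\rho(u)$ is monotone, \eqref{eqOsg} is equivalent to $\sum a_k^q=\infty$, which is sufficient by the definition of cotype. If $\sum a_k^q<\infty$, take for $x_k$ multiples of an $\ell^q$-basis, or of one fixed vector when $q=2$.
\end{proof}

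\subsection{Cylindrical and Stochastic Processes}

We fix $T>0$ and a filtered probability space satisfying the usual conditions. Stopping times take values in $[0,\infty]$, with $\inf\emptyset=\infty$, and stochastic intervals are intersected with $[0,T]$. We write $Z^*_t=\sup_{s\leq t}\norm{Z_s}$ and $Z^*_{t-}=\sup_{s<t}\norm{Z_s}$. The space $\D(E)$ of adapted c\`adl\`ag $E$-valued processes on $[0,T]$ is complete under $\norm{Z}_{ucp}=\Exp(1\wedge Z_T^*)$. Convergence in $\D(E)$ always refers to this metric.

Let $\mathcal P$ be the predictable $\sigma$-algebra on $(0,T]\times\Omega$, and let $\bP(G)$ be the Banach space of bounded predictable $G$-valued processes with the uniform norm. By $\norm{H}$ we mean the process $(\norm{H_t})$. Relations between processes are understood outside an evanescent set. A predictable $H$ is \emph{locally bounded} if $H\one_{(0,\tau_n]}$ is bounded for an increasing sequence of stopping times with $\Prob(\tau_n<T)\to0$. An example is $(\Gamma_{t-})$, for $\Gamma\geq 0$ adapted, nondecreasing and finite.

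A process $H$ is \emph{elementary} if $H=\sum_{i=1}^nH_i\one_{(t_{i-1},t_i]}$, where $0=t_0<\dots<t_n=T$ and $H_i$ is $\mathcal F_{t_{i-1}}$-measurable with finitely many values. Given a linear map $X:G\to\D(E)$ with $X_0(g)=0$, we put
\[
I(H)_t=\int_0^tH\,dX=\sum_{i=1}^n\sum_{g}\one_{\{H_i=g\}}\bigl(X_{t_i\wedge t}(g)-X_{t_{i-1}\wedge t}(g)\bigr).
\]

\begin{definition}
The map $X$ is an \emph{$E$-valued good integrator on $G$} if the set of all $I(H)_T$, with $H$ elementary and $\norm{H}\leq1$, is bounded in probability.
\end{definition}

Stopping along finer and finer grids gives
\begin{equation}\label{eqStop}
\Prob(I(H)^*_T>c)\leq\sup_\tau\Prob\bigl(\norm{I(H\one_{(0,\tau]})_T}>c\bigr),
\end{equation}
where $\tau$ runs over the stopping times with finitely many values. Hence $X$ is a good integrator if and only if $I$ is continuous from the uniform norm into $\D(E)$. In particular a good integrator on a dense subspace of $G$ extends to one on $G$.

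By the Bichteler--Dellacherie theorem each $\inner{f}{X(g)}$ is then a semimartingale. Thus a real-valued good integrator on $\Phi$ is a cylindrical semimartingale. These are the standard $\Phi^\#$-semimartingales of \cite{KP}. A good integrator on a nuclear space in the sense of \cite{FM}, started at zero, restricts to one in our sense on every continuously embedded separable Banach space.

Vector-valued integrators arise from a cylindrical semimartingale $X$ on $\Phi$ through
\begin{equation}\label{eqXE}
X^E\Bigl(\sum_j\phi_j\otimes x_j\Bigr)=\sum_jX(\phi_j)\,x_j ,
\end{equation}
with $G$ a completion of $\Phi\otimes E$.

\section{Stochastic Integration in Banach Spaces}\label{secInt}

The following definition lists the properties of an integral that we need for solving equations.

\begin{definition}
A linear map $\K:\bP(G)\to\D(E)$ is an \emph{integral operator} if there is a finite measure $\mu$ on $\mathcal P$, vanishing on evanescent sets, such that:
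\begin{itemize}
\item[(K1)] $\K H^n\to0$ whenever $(H^n)$ is uniformly bounded and $\int\norm{H^n}\,d\mu\to0$;
\item[(K2)] if $\tau$ is a stopping time and $H=0$ on $(0,\tau]$, then $\K H=0$ on $[0,\tau]$.
\end{itemize}
\end{definition}

By (K2) an integral operator extends to locally bounded integrands, by setting $\K H=\K(H\one_{(0,\tau_n]})$ on $[0,\tau_n]$. The extension is linear and satisfies (K2).

\subsection{Construction of the Stochastic Integral}\label{secCon}

\begin{theorem}\label{thmInt}
Let $X$ be an $E$-valued good integrator on $G$, where $E$ does not contain $c_0$. Then $I$ extends uniquely to an integral operator. Moreover, $I(H\one_{(0,\tau]})_t=I(H)_{t\wedge\tau}$ for every stopping time $\tau$.
\end{theorem}

For the proof we adapt a standard argument on exhaustive submeasures (see \cite{Dr}). Below, $\mathcal V$ is either the space of elementary processes or $\bP(G)$. Accordingly, $\mathcal A$ is either the algebra of sets with elementary indicator or $\mathcal P$.

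\begin{lemma}\label{lemExh}
Let $\K:\mathcal V\to\D(E)$ be linear and continuous for the uniform norm, and let $\mu$ be a finite measure on $\mathcal P$. Assume that:
\begin{enumerate}
\item $\K H^n\to0$ whenever the $H^n\in\mathcal V$ have disjoint supports and $\norm{H^n}\leq1$;
\item $\inner{f}{\K(H\one_{D_n})_t}\to0$ in probability whenever $H\in\mathcal V$, $f\in N$, $t\leq T$, $D_n\in\mathcal A$ and $\mu(D_n)\to0$.
\end{enumerate}
Then \emph{(K1)} holds for sequences in $\mathcal V$.
\end{lemma}
\begin{proof}
For $D\in\mathcal A$ let $\beta(D)=\sup\{\norm{\K H}_{ucp}:H\in\mathcal V,\ \norm{H}\leq\one_D\}$. This set function is monotone and subadditive, and by (1) it tends to zero along disjoint sequences. Consequently, for every monotone sequence in $\mathcal A$,
\begin{equation}\label{eqCauchy}
\beta(D_m\triangle D_n)\to0\qquad(m,n\to\infty).
\end{equation}

Suppose first that $B_n$ decreases and $\mu(B_n)\to0$. Let $\norm{H}\leq\one_{B_m}$. By \eqref{eqCauchy} the sequence $\K(H\one_{B_n})$ converges in $\D(E)$, and by (2) its limit is zero. Hence $\beta(B_m)\leq\sup_{n>m}\beta(B_m\setminus B_n)$, and so $\beta(B_m)\to0$.

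We claim that $\beta(D)\to0$ as $\mu(D)\to0$. If not, there are $\eps>0$ and sets with $\mu(D_n)\leq2^{-n}$ and $\beta(D_n)>2\eps$. By \eqref{eqCauchy}, for each $i$ there is a finite union $C_i=D_i\cup\dots\cup D_{m_i}$ such that $\beta(D_m\setminus C_i)\leq\eps2^{-i}$ for all $m\geq i$. The sets $B_n=C_1\cap\dots\cap C_n$ decrease and $\mu(B_n)\leq2^{1-n}$. But $\beta(D_n\setminus B_n)\leq\eps$, so $\beta(B_n)>\eps$. This contradicts the previous paragraph.

Finally, let $\norm{H^n}\leq1$ and $\int\norm{H^n}d\mu\to0$. For $c>0$ we have
\[
\norm{\K H^n}_{ucp}\leq\beta(\{\norm{H^n}>c\})+\sup\{\norm{\K H}_{ucp}:H\in\mathcal V,\ \norm{H}\leq c\}.
\]
Let $n\to\infty$ and then $c\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmInt}]
We verify the hypotheses of Lemma \ref{lemExh} for elementary processes.

Let the $H^n$ have disjoint supports and $\norm{H^n}\leq1$, and put $\xi_n=I(H^n)_T$. Let $(r_n)$ be defined on a second probability space. By the good integrator property, the sums $\sum_{n\leq m}r_n\xi_n$ are bounded in probability on the product space. By L\'evy's inequality, applied for fixed $\omega$, they are a.s. bounded. So $\xi_n\to0$ a.s., by (R3). The same applies to $H^n\one_{(0,\tau_n]}$ for any stopping times $\tau_n$ with finitely many values, and \eqref{eqStop} gives hypothesis (1).

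Write a real semimartingale $z$ as $m+a$, with $m^{\tau_n}$ square integrable martingales along a localizing sequence and $a$ of finite variation. For small enough $c_n>0$ the measure
\[
\mu_z(D)=\sum_nc_n\Exp\int_0^{\tau_n\wedge T}\one_D\,d[m]+\Exp\,\frac{\int_0^T\one_D\,|da|}{1+\int_0^T|da|}
\]
is finite, and $\mu_z(D_n)\to0$ implies $\int\one_{D_n}dz\to0$. Let $G_0\subseteq G$ be countable and dense. Let $\mu$ be a finite measure that is a sum of positive multiples of the $\mu_z$, for $z=\inner{f}{X(g)}$, $f\in N$, $g\in G_0$. Then hypothesis (2) holds for $G_0$-valued elementary $H$, and by uniform approximation for all elementary $H$.

Thus $I$ is uniformly continuous for the norm of $L^1(\mu;G)$ on uniformly bounded sets of elementary processes. Every $H\in\bP(G)$ is a limit in that norm of elementary processes with the same bound. Hence $I$ has a linear extension satisfying (K1). It is unique, since two measures can be replaced by their sum.

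The stopping formula is clear for elementary $H$ and finitely valued $\tau$. It extends to all $\tau$ by approximation from above, using (K1) and right continuity, and then to all $H$ by (K1). It implies (K2).
\end{proof}

\subsection{The Stochastic Convolution}\label{secConv}

As in \cite{FM}, we define convolutions by testing against functionals. This uses Theorem \ref{thmInt} only for real-valued integrals, so $E$ is now arbitrary.

\begin{assumption}\label{assKer}
$X$ is a real-valued good integrator on $\Phi$. For each $t\in[0,T]$ and $f\in N$ we are given a bounded map $k_{t,f}:(0,t]\to\mathcal L(G,\Phi)$ such that $s\mapsto k_{t,f}(s)g$ is Borel for every $g\in G$.
\end{assumption}

We say that $H\in\bP(G)$ \emph{has a c\`adl\`ag convolution} if there is $\K H\in\D(E)$ such that, for all $t$ and all $f\in N$,
\begin{equation}\label{eqConv}
\inner{f}{(\K H)_t}=\int_0^tk_{t,f}(s)H_s\,dX_s\qquad\text{a.s.}
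\end{equation}
Such a process is unique.

\begin{example}
Let $S$ be a $C_0$-semigroup on $E$, and let $G$ be the closure of $\Phi\otimes E$ in $\mathcal L(E',\Phi)$, or any space continuously embedded in it. For $k_{t,f}(s)g=g(S(t-s)'f)$, formula \eqref{eqConv} defines $\int_0^tS(t-s)H_s\,dX_s$.

The process $\int H\,dX$ itself need not take values in $E$. For the Dirichlet heat equation with space-time white noise one takes $E=C_0(0,1)$, $G=C[0,1]$, $\Phi=L^2(0,1)$, a norming set of smooth functions, and $k_{t,f}(s)g=g\cdot S(t-s)f$. A drift is included by adding $t$ as a further coordinate of $X$.
\end{example}

\begin{theorem}\label{thmConv}
Under Assumption \ref{assKer}, suppose that every $H\in\bP(G)$ has a c\`adl\`ag convolution. Then $\K$ is an integral operator.
\end{theorem}
\begin{proof}
Let $\mu$ be the measure that Theorem \ref{thmInt} associates with $X$. By \eqref{eqConv}, hypothesis (2) of Lemma \ref{lemExh} holds and the linear map $\K$ has a closed graph. So $\K$ is continuous for the uniform norm. We verify hypothesis (1).

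Let $Q$ be a countable dense subset of $[0,T]$ containing $T$. Let $\Lambda$ be the countable set of functionals $\lambda(z)=\inner{f}{z_t}$ on c\`adl\`ag paths, with $t\in Q$ and $f\in N$. The set $\mathcal C\subseteq\R^\Lambda$ of all families $(\lambda(z))_{\lambda\in\Lambda}$ is an injective Borel image of the Skorokhod space, and is therefore Borel.

Let the $H^n$ have disjoint supports and $\norm{H^n}\leq1$, and put $Z^n=\K H^n$. For each sequence of signs $r$ we have $H^r=\sum_nr_nH^n\in\bP(G)$. By \eqref{eqConv} and Theorem \ref{thmInt},
\[
\sum_{n\leq m}r_n\lambda(Z^n)\to\lambda(\K H^r)\qquad\text{in probability.}
\]
Now let $r$ be a Rademacher sequence on a second probability space. These partial sums are Cauchy in probability on the product. By (R2) and Khintchine's inequality, $\sum_n\lambda(Z^n)^2<\infty$ a.s. So the series $S_\lambda(\omega,r)=\sum_nr_n\lambda(Z^n(\omega))$ converges a.e. For almost every $r$, the family $(S_\lambda(\omega,r))_\lambda$ belongs to $\mathcal C$ for almost every $\omega$. By Fubini's theorem, for almost every $\omega$ it belongs to $\mathcal C$ for almost every $r$.

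Fix such an $\omega$, and suppose that $(Z^n)^*_T(\omega)$ does not tend to zero. Then there are $\eps>0$, $n_j\to\infty$ and $\lambda_j\in\Lambda$, given by $(t_j,f_j)$, with $|\lambda_j(Z^{n_j}(\omega))|>\eps$. We may assume that $(t_j)$ is monotone and that $(f_j)$ is weak$^*$ convergent. Then $\lambda_j(z)$ converges for every c\`adl\`ag path $z$, so $S_{\lambda_j}(\omega,r)$ converges for almost every $r$. For real Rademacher series, convergence in probability implies convergence in $L^2$. Hence the sequences $(\lambda_j(Z^n(\omega)))_n$ converge in $\ell^2$ as $j\to\infty$. This forces $\lambda_j(Z^{n_j}(\omega))\to0$, a contradiction. Lemma \ref{lemExh} now gives (K1).

If $H=0$ on $(0,\tau]$, then \eqref{eqConv} gives $(\K H)_t=0$ a.s. on $\{t\leq\tau\}$, for each $t\in Q$. Applying this with $\tau+1/n$ and using right continuity, we see that $\K(H\one_{(\tau+1/n,T]})$ vanishes on $[0,\tau]$. By (K1) these processes converge to $\K H$. This proves (K2).
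\end{proof}

\subsection{Two Classes of Good Integrators}\label{secGood}

Let $E$ be a Hilbert space and let $(\gamma_j)$ be independent standard Gaussian variables. We denote by $\gamma(E,\Phi)$ the completion of $\Phi\otimes E$ under the norm
\[
\Bigl\|\sum_j\phi_j\otimes e_j\Bigr\|^2=\Exp\Bigl\|\sum_j\gamma_j\phi_j\Bigr\|^2,\qquad (e_j)\text{ orthonormal.}
\]
If $\Phi$ is also a Hilbert space, this is the space of Hilbert--Schmidt operators.

\begin{proposition}\label{propHil}
If $X$ is a real-valued good integrator on $\Phi$ and $E$ is a Hilbert space, then $X^E$ is an $E$-valued good integrator on $\gamma(E,\Phi)$.
\end{proposition}
\begin{proof}
Let $\vartheta(x)=(-1)\vee(x\wedge1)$. For an adapted real sequence $(d_i)$ put $\alpha_i(d_i)=|\Exp_{i-1}\vartheta(d_i)|+\Exp_{i-1}\vartheta(d_i)^2$, where $\Exp_{i-1}$ is conditional expectation given the past. For $\lambda\geq1$, both $\vartheta(\lambda x)^2$ and $|\vartheta(\lambda x)-\lambda\vartheta(x)|$ are at most $\lambda^2\vartheta(x)^2$. Hence, for predictable $\lambda_i\geq1$,
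\begin{equation}\label{eqScale}
\alpha_i(\lambda_id_i)\leq2\lambda_i^2\alpha_i(d_i).
\end{equation}
We recall two facts on triangular arrays, with limits in probability (compare \cite{KW}).

(A) \emph{If $\sum_i\alpha_i(d_i)\to0$, then $\sum_id_i\to0$.} This follows from Lenglart's inequality, applied to $\sum\one_{\{|d_i|>1\}}$ and to the martingale $\sum(\vartheta(d_i)-\Exp_{i-1}\vartheta(d_i))$.

(B) \emph{If $\sum_iv_id_i\to0$ for all predictable arrays with $|v_i|\leq1$, then $\sum_i\alpha_i(d_i)\to0$.} Indeed, by stopping, the partial sums $s_i$ tend to zero uniformly. So $\sum d_i^2=(\sum d_i)^2-2\sum s_{i-1}d_i\to0$. As $\vartheta$ is bounded, another stopping gives $\sum\Exp_{i-1}\vartheta(d_i)^2\to0$. Therefore $\sum v_i(\vartheta(d_i)-\Exp_{i-1}\vartheta(d_i))\to0$, and it remains to take $v_i=\operatorname{sign}\Exp_{i-1}\vartheta(d_i)$.

Let $H^n$ be elementary and $\Phi\otimes E$-valued, with $\norm{H^n}\leq\eps_n$, where $0<\eps_n\to0$. We must show that $\xi_n=\int_0^TH^ndX^E\to0$ in probability. We suppress $n$ in what follows. Write $H_i=\sum_{j\leq J}\phi_{ij}\otimes e_j$ with a fixed orthonormal system. For $y\in\R^J$ let $H_i(y)=\sum_jy_j\phi_{ij}$. Let $d_i(y)$ be the integral of $H_i(y)\one_{(t_{i-1},t_i]}$ with respect to $X$, chosen linear in $y$. Put
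\[
\lambda_i(y)=1\vee\frac{\norm{H_i(y)}}{\eps_n},\qquad b_i(y)=\alpha_i\Bigl(\frac{d_i(y)}{\lambda_i(y)}\Bigr),\qquad b_i=\sup_yb_i(y)\leq2 .
\]
Using regular conditional distributions, we take $b_i(y)$ continuous in $y$. Maximizing over a large finite set of rational points, we find $\mathcal F_{t_{i-1}}$-measurable, finitely valued $y^i$ with $\sum_i\Exp(b_i-b_i(y^i))\leq1/n$. The elementary process with values $H_i(y^i)/\lambda_i(y^i)$ is bounded by $\eps_n$. Since $X$ is a good integrator, (B) yields $\sum_ib_i\to0$.

Let $\gamma$ be an independent standard Gaussian vector in $\R^J$. By \eqref{eqScale},
\[
\Exp_\gamma\sum_i\alpha_i(d_i(\gamma))\leq2\sum_ib_i\,\Exp_\gamma\lambda_i(\gamma)^2\leq4\sum_ib_i .
\]
By (A), with $\gamma$ adjoined to $\mathcal F_0$, we get $\sum_id_i(\gamma)\to0$. This variable has the law of $\gamma_1\norm{\xi_n}$, so $\xi_n\to0$.
\end{proof}

\begin{proposition}\label{propLevy}
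Let $E$ be a separable $L^p$-space, $2\leq p<\infty$. Let $X$ be a linear map from a dense subspace of $G$ into $\D(E)$ such that each $X(g)$ is a L\'evy process for the given filtration. If $g\mapsto X_T(g)$ is continuous in probability, then $X$ is a good integrator.
\end{proposition}
\begin{proof}
Sums of i.i.d. random vectors satisfy $\Prob(\max_{j\leq n}\norm{S_j}>t)\leq c\,\Prob(\norm{S_n}>t/c)$ with an absolute constant $c$ \cite{MS}. So, given $\eps\in(0,\frac12]$, there is $K$ with $\Prob(X(g)_T^*>K/2)\leq\eps$ whenever $\norm{g}\leq1$. The constants $C$ below do not depend on such $g$.

The jumps of $X(g)$ of norm greater than $K$ occur at a rate $\nu_g$ with $1-e^{-T\nu_g}\leq\eps$, whence $T\nu_g\leq2\eps$. Let $\widetilde X(g)$ be the L\'evy process obtained by removing them. Then $\Prob(\widetilde X(g)^*_T>K/2)\leq\frac12$, and the strong Markov property gives $\Prob(\widetilde X(g)^*_T>2jK)\leq2^{-j}$. Thus $\widetilde X_t(g)=tb_g+M_t(g)$, with $M(g)$ a martingale, $\norm{b_g}\leq C$ and $\Exp\norm{M_T(g)}^p\leq C$.

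The scalar Burkholder--Rosenthal inequality \cite{Bu}, integrated over the underlying measure space, gives for $L^p$-valued martingale differences
\[
\Exp\Bigl\|\sum_id_i\Bigr\|_p^p\asymp\Exp\Bigl\|\sum_i\Exp_{i-1}d_i^2\Bigr\|_{p/2}^{p/2}+\sum_i\Exp\norm{d_i}_p^p ,
\]
with constants depending only on $p$. The lower bound, applied to $\lfloor T/t\rfloor$ increments of $M(g)$, gives $\Exp\norm{M_t(g)}^p\leq Ct$. Also $\norm{\Exp M_t(g)^2}_{p/2}=\frac tT\norm{\Exp M_T(g)^2}_{p/2}\leq Ct$.

Let $H$ be elementary with $\norm{H}\leq1$. Outside an event of probability at most $2\eps$ we have $I(H)_T=\sum_i(t_i-t_{i-1})b_{H_i}+\sum_id_i$, where $d_i=M_{t_i}(H_i)-M_{t_{i-1}}(H_i)$. The first sum is bounded by $CT$. The upper bound above gives $\Exp\norm{\sum_id_i}^p\leq C$, uniformly in $H$.
\end{proof}

\begin{example}\label{exCauchy}
Let $(L^k)$ be independent standard Cauchy processes, and let $X(\phi)=\sum_k\phi_kL^k$ on $\ell^1$. This is a good integrator by Proposition \ref{propLevy}. Since $\frac1n\sum_{k\leq n}|L^k_T|\to\infty$ a.s., we have $\sup_k\Exp_{\mathbb Q}|L^k_T|=\infty$ for every probability $\mathbb Q\ll\Prob$. So no change of measure makes the integral bounded in $L^1$, even on constant integrands.
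\end{example}

\section{Existence and Uniqueness of Solutions}\label{secEq}

We allow random and path dependent coefficients. A \emph{coefficient with modulus $\rho$} is a map $F$ from $\D(E)$ to the predictable $G$-valued processes such that $F(0)$ is locally bounded and
\[
\norm{F(Y)_t-F(Y')_t}\leq\rho\bigl((Y-Y')^*_{t-}\bigr),\qquad Y,Y'\in\D(E).
\]
Every $F(Y)$ is then locally bounded. We call $F$ \emph{Lipschitz} if $\rho$ is linear. For an integral operator $\K$ and $U\in\D(E)$ we consider the equation
\begin{equation}\label{eqMain}
Y=U+\K F(Y).
\end{equation}

\begin{definition}\label{defWell}
An equation with data $(U,F)$ is \emph{well posed for the modulus $\rho$} if:
\begin{enumerate}
\item it has exactly one solution $Y\in\D(E)$ for each $U\in\D(E)$ and each coefficient $F$ with modulus $\rho$;
\item the solutions $Y^n$ for such data $(U^n,F^n)$ converge to $Y$ whenever $U^n\to U$, $F^n(Y)\to F(Y)$ pointwise, and $\sup_n\norm{F^n(Y)}$ is locally bounded.
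\end{enumerate}
\end{definition}

For $F(Y)_t=\varphi(Y_{t-})$, property (2) includes convergence of the Euler scheme along any grids with mesh tending to zero. To see this, let $F^n(Y)_t$ be $\varphi(Y)$ at the last grid point strictly before $t$.

\subsection{Equations With Lipschitz Coefficients}

Under Assumption \ref{assKer}, a process $Y\in\D(E)$ is a \emph{mild solution} with data $(U,F)$ if, for all $t$ and all $f\in N$,
\begin{equation}\label{eqVol}
\inner{f}{Y_t}=\inner{f}{U_t}+\int_0^tk_{t,f}(s)F(Y)_s\,dX_s\qquad\text{a.s.}
\end{equation}

\begin{theorem}[Reduction to the linear equation]\label{thmLip}
Let $E$ be any separable Banach space. Under Assumption \ref{assKer} the following are equivalent:
\begin{enumerate}
\item Every $H\in\bP(G)$ has a c\`adl\`ag convolution.
\item Equation \eqref{eqVol} is well posed for every linear modulus.
\end{enumerate}
\end{theorem}

We prepare the proof with two results. We say that $(\K,\rho)$ has the \emph{Gronwall property} if $\K H^n\to0$ for all locally bounded $H^n$ such that
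\begin{equation}\label{eqGro}
\norm{H^n_t}\leq\rho\bigl(\eps_n+(\K H^n)^*_{t-}\bigr)
\end{equation}
with constants $0<\eps_n\to0$. In this situation we write
\begin{equation}\label{eqSigma}
Z^n=\K H^n,\qquad\sigma^n_k=\inf\{t\leq T:\norm{Z^n_t}>u_k\}.
\end{equation}
Then $\sigma^n_{k+1}\leq\sigma^n_k$. Moreover $(Z^n)^*_{t-}\leq u_k$ on $(0,\sigma_k^n]$, and $\norm{Z^n_{\sigma_k^n}}\geq u_k$ on $\{\sigma^n_k\leq T\}=\{(Z^n)^*_T>u_k\}$.

\begin{lemma}\label{lemGro}
If $\K$ is an integral operator and $\rho(u)=Cu$, then $(\K,\rho)$ has the Gronwall property.
\end{lemma}
\begin{proof}
Fix $l$ and let $J_n=\{k\geq l:u_k\geq\eps_n\}$, so that $|J_n|\to\infty$. For $k\in J_n$ put $H^{n,k}=u_k^{-1}H^n\one_{(0,\sigma^n_k]}$. At a given $(t,\omega)$ let $w=\eps_n\vee(Z^n)^*_{t-}$. Then $H^{n,k}_t$ vanishes unless $u_k\geq w$, and its norm is at most $2Cw/u_k$. Summing a geometric series, we obtain
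\[
\sum_{k\in J_n}\norm{H^{n,k}}\leq4C .
\]
Hence we can choose $k_n\in J_n$ with $\int\norm{H^{n,k_n}}d\mu\to0$. By (K2) and (K1),
\[
\Prob\bigl((Z^n)^*_T>u_l\bigr)\leq\Prob(\sigma^n_{k_n}\leq T)\leq\Prob\bigl((\K H^{n,k_n})^*_T\geq1\bigr)\to0 .\qedhere
\]
\end{proof}

The next proof uses the adaptive Euler scheme of \cite{Bi}, in the manner of \cite{Lo} (see also \cite{BCJR}).

\begin{proposition}\label{propWell}
If $\K$ is an integral operator and $(\K,\rho)$ has the Gronwall property, then \eqref{eqMain} is well posed for $\rho$.
\end{proposition}
\begin{proof}
\textbf{Step 1: uniqueness and stability.} Let $Y^n$ and $Y$ be solutions for data as in Definition \ref{defWell}(2). Then $Y^n-Y=R^n+\K H^n$, where
\[
H^n=F^n(Y^n)-F^n(Y),\qquad R^n=U^n-U+\K(F^n(Y)-F(Y)).
\]
By (K1) and localization, $R^n\to0$. Choose $0<\eps_n\to0$ such that $\tau_n=\inf\{t:\norm{R^n_t}>\eps_n\}$ satisfies $\Prob(\tau_n\leq T)\to0$. By (K2) the processes $H^n\one_{(0,\tau_n]}$ satisfy \eqref{eqGro}. Hence $\K H^n\to0$ and $Y^n\to Y$. Constant sequences give uniqueness.

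\textbf{Step 2: approximate solutions.} Given $\eps>0$, we construct $V,W\in\D(E)$ with
\begin{equation}\label{eqApp}
W=U+\K F(V),\qquad\norm{W-V}\leq\eps .
\end{equation}
Let $\tau_0=0$ and $V^0\equiv U_0$, and define recursively
\begin{gather*}
W^j=U+\K F(V^j),\qquad\tau_{j+1}=\inf\{t\in[\tau_j,T]:\norm{W^j_t-V^j_t}>\eps\},\\
V^{j+1}=V^j\one_{[0,\tau_{j+1})}+W^j_{\tau_{j+1}}\one_{[\tau_{j+1},T]} .
\end{gather*}
We have $F(V^{j+1})=F(V^j)$ on $(0,\tau_{j+1}]$, so $W^{j+1}=W^j$ on $[0,\tau_{j+1}]$ by (K2). By induction, $\norm{W^j-V^j}\leq\eps$ on $[0,\tau_{j+1})$, and $V^j=W^j_{\tau_j}$ on $[\tau_j,T]$. By right continuity, on $\{\tau_{j+1}\leq T\}$ we have $\tau_j<\tau_{j+1}$ and
\begin{equation}\label{eqOsc}
\norm{W^j_{\tau_{j+1}}-W^j_{\tau_j}}\geq\eps .
\end{equation}

The processes $(V^j)^*$ increase with $j$. We claim that their limit $\Gamma$ is a.s. finite. Let $\theta$ be a stopping time such that $\norm{F(0)_t}+U^*_{t-}$ is bounded on $(0,\theta]$. We can make $\Prob(\theta<T)$ arbitrarily small. As $\rho$ grows at most linearly, the processes $K^j=F(V^j)\one_{(0,\tau_{j+1}\wedge\theta]}$ satisfy
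\[
\norm{K^j_t}\leq C\bigl(1+(\K K^j)^*_{t-}\bigr),
\]
with $C$ independent of $j$. For any indices $j_n$ and any $0<\delta_n\to0$, Lemma \ref{lemGro} gives $\delta_n\K K^{j_n}\to0$. So the variables $(\K K^j)^*_T$ are bounded in probability. On $\{\theta\geq T\}$ we have $(V^j)^*_T\leq U^*_T+(\K K^j)^*_T$, and the claim follows.

The predictable process $K=\sum_jF(V^j)\one_{(\tau_j,\tau_{j+1}]}$ satisfies $\norm{K_t}\leq\norm{F(0)_t}+\rho(\Gamma_{t-})$, so it is locally bounded. The process $W=U+\K K$ is c\`adl\`ag and agrees with $W^j$ on $[0,\tau_{j+1}]$. Since $W$ has left limits, \eqref{eqOsc} shows that a.s. $\tau_j=\infty$ for all large $j$. Thus $V=\lim_jV^j$ belongs to $\D(E)$, $F(V)=K$, and \eqref{eqApp} holds.

\textbf{Step 3: convergence.} Let $(V_n,W_n)$ satisfy \eqref{eqApp} with $\eps=1/n$. Then $W_n-W_m=\K H$, where $H=F(V_n)-F(V_m)$ satisfies $\norm{H_t}\leq\rho(\frac1n+\frac1m+(\K H)^*_{t-})$. The Gronwall property, applied along arbitrary sequences $n,m\to\infty$, shows that $(W_n)$ is Cauchy. So $W_n$ and $V_n$ have a common limit $Y\in\D(E)$.

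Choose $0<\eps_n\to0$ with $\Prob((V_n-Y)^*_T>\eps_n)\to0$. Up to and including the first time that $\norm{V_n-Y}$ exceeds $\eps_n$, we have $\norm{F(V_n)-F(Y)}\leq\rho(\eps_n)$. By (K1) and (K2), $\K F(V_n)\to\K F(Y)$. Hence $Y$ solves \eqref{eqMain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLip}]
Assume (1). By Theorem \ref{thmConv}, $\K$ is an integral operator. By localization \eqref{eqConv} holds for locally bounded $H$, so \eqref{eqVol} is equivalent to \eqref{eqMain}. Lemma \ref{lemGro} and Proposition \ref{propWell} give (2). For the converse take $U=0$ and $F(Y)\equiv H$.
\end{proof}

\subsection{The Osgood Criterion}

We now consider the stochastic differential equation
\begin{equation}\label{eqSDE}
Y_t=U_t+\int_0^tF(Y)\,dX .
\end{equation}

\begin{theorem}[Osgood criterion]\label{thmOsg}
Let $E$ be a separable Banach space and $\rho$ a modulus.
\begin{enumerate}
\item If $\rho$ is an Osgood modulus for $E$, then \eqref{eqSDE} is well posed for $\rho$, for every $G$ and every $E$-valued good integrator $X$ on $G$.
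\item Otherwise there are a filtered probability space, an $E$-valued good integrator $X$ on $c_0$, and bounded maps $\varphi_1,\varphi_2:E\to c_0$ with $\norm{\varphi_i(x)-\varphi_i(y)}\leq\rho(\norm{x-y})$, such that
\begin{equation}\label{eqBad}
dY_t=\varphi_i(Y_{t-})\,dX_t,\qquad Y_0=0,
\end{equation}
has at least two solutions in $\D(E)$ for $i=1$, and none for $i=2$.
\end{enumerate}
\end{theorem}

In (1) the integral exists by Proposition \ref{propMod}(1) and Theorem \ref{thmInt}. In (2) the noise moves only by jumps at fixed times $t_k\downarrow0$. So \eqref{eqBad} is a recursion, which makes sense also when $E$ contains $c_0$. Proposition \ref{propMod} gives the following special cases.

\begin{corollary}
Consider, for all good integrators and all coefficients with modulus $\rho$, the three properties of existence, uniqueness and well-posedness for \eqref{eqSDE}. Each of them is equivalent to:
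\begin{enumerate}
\item $E$ does not contain $c_0$, when $\rho$ is linear;
\item condition \eqref{eqOsg} with $q=2$, when $E$ is a Hilbert space;
\item condition \eqref{eqOsg} with $q=p\vee2$, when $E=L^p(0,1)$, $1\leq p<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thmOsg}(1)]
By Proposition \ref{propWell} it suffices to prove the Gronwall property for $(I,\rho)$. Suppose that it fails. Then there are $H^n$ satisfying \eqref{eqGro}, $\delta>0$ and $k_0$ such that, in the notation \eqref{eqSigma}, $\Prob(\sigma^n_{k_0}\leq T)\geq3\delta$ for all $n$. Passing to a subsequence, we may assume that $c_k=\lim_n\mu((0,\sigma^n_k])$ exists for each $k$. The sequence $(c_k)$ is nonincreasing, hence convergent. We will prove the following.

\emph{Claim. For each $\eta>0$, for all large $l$ and all $m>l$, there are $x_l,\dots,x_{m-1}\in E$ with $\norm{x_i}=a_i$ and $\Exp\norm{\sum_{l\leq i<m}r_ix_i}\leq16\eta$.}

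Granting the claim, choose $l_1<l_2<\cdots$ with $l_j$ large enough for $\eta=2^{-j}$, and apply it to the blocks $l_j\leq i<l_{j+1}$. Choose the first $l_1-1$ vectors arbitrarily, with the required norms. By (R1) the resulting sequence satisfies $\sup_n\Exp\norm{\sum_{i\leq n}r_ix_i}<\infty$. This contradicts the hypothesis on $\rho$.

\textbf{Step 1: choice of a path.} Let $\kappa$ be as in (R2). By (K1) there is $\theta>0$ such that
\begin{equation}\label{eqSmall}
\Prob(\norm{I(K)_T}>\eta)\leq\kappa\delta\qquad\text{whenever }\norm{K}\leq\one_D,\ \mu(D)<\theta .
\end{equation}
Let $l\geq k_0$ be so large that $c_l-\lim_kc_k<\theta$, and let $m>l$. By (K1) again, there is $L>m$ such that
\begin{equation}\label{eqOver}
\Prob(I(K)^*_T>u_m)\leq\delta\qquad\text{whenever }\norm{K}\leq2\rho(u_L).
\end{equation}
Fix $n$ with $\eps_n\leq u_L$ and $\mu((\sigma^n_L,\sigma^n_l])<\theta$, and drop it from the notation. By \eqref{eqGro}, for $k\leq L$ we have $\norm{H}\leq\rho(2u_k)\leq2\rho(u_k)$ on $(0,\sigma_k]$. Put
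\[
\xi_k=\frac{Z_{\sigma_k\wedge T}-Z_{\sigma_{k+1}\wedge T}}{2\rho(u_k)},\qquad l\leq k<L .
\]
The intervals $(\sigma_{k+1},\sigma_k]$ are disjoint. So for every choice of signs, $\sum_k\pm\xi_k=I(K)_T$ for some $K$ with $\norm{K}\leq\one_{(\sigma_L,\sigma_l]}$. Averaging \eqref{eqSmall} over the signs and using (R2), we get
\[
\Prob\Bigl(\Exp_r\Bigl\|\sum_kr_k\xi_k\Bigr\|>2\eta\Bigr)\leq\delta .
\]
Also \eqref{eqOver} gives $\Prob(Z^*_{\sigma_L\wedge T}>u_m)\leq\delta$. Since $\Prob(\sigma_l\leq T)\geq3\delta$, we can fix $\omega$ for which
\[
\sigma_l\leq T,\qquad\norm{Z_{\sigma_L}}\leq u_m,\qquad\Exp_r\Bigl\|\sum_kr_k\xi_k\Bigr\|\leq2\eta .
\]

\textbf{Step 2: splitting the increments.} One jump of $Z$ may cross several levels, so we share each $\xi_k$ among the levels it crosses. For $l\leq k\leq L$ let $z_k=\norm{Z_{\sigma_k}}=Z^*_{\sigma_k}$. These numbers are nonincreasing in $k$, with $z_k\geq u_k$ and $z_L\leq u_m$.

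For $l\leq i<m$ the interval $Q_i=(u_{i+1},u_i)$ lies in $[z_L,z_i]$. If $k>i$ and $z_k\in Q_i$, then $\sigma_k=\sigma_{i+1}$, and so $z_k=z_{i+1}$. Thus the points $z_i,\dots,z_L$ cut $Q_i$ into at most two pieces. Consequently there is $k=k(i)$, with $i\leq k<L$, such that $Q_i\cap[z_{k+1},z_k]$ has length at least $u_i/4$. The $Q_i$ are disjoint and $\rho(u_i)\geq\rho(u_{k(i)})$. Hence, for each $k$,
\[
\sum_{i:\,k(i)=k}a_i\leq\frac{4(z_k-z_{k+1})}{\rho(u_k)}\leq8\norm{\xi_k}.
\]
Put $x_i=a_i\xi_{k(i)}/\norm{\xi_{k(i)}}$. Then $\sum_ir_ix_i=\sum_k\lambda_k\xi_k$, where the $\lambda_k$ are independent, symmetric and bounded by $8$. The claim follows from (R1).
\end{proof}

For the second part we embed a version of Tsirelson's equation in discrete time (see \cite{Yo}).

\begin{proof}[Proof of Theorem \ref{thmOsg}(2)]
\textbf{Step 1: the noise.} Take a sequence $(x_k)$ witnessing that $\rho$ is not an Osgood modulus, and put $y_k=x_{3k}$ and $v_k=8^{-k}$. Then
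\[
\norm{y_k}=v_k/\rho(v_k),\qquad C_0=\sup_n\Exp\Bigl\|\sum_{k\leq n}r_ky_k\Bigr\|<\infty .
\]
Let $t_k=2^{-k}T$, and let $\mathcal F_t$ be the completion of $\sigma(r_k:t_k\leq t)$. By the zero-one law this filtration satisfies the usual conditions. For $g\in c_0$ define
\[
X_t(g)=32\sum_{k:\,t_k\leq t}g_kr_ky_k .
\]
By (R1) the series converges in $L^1$, hence a.s., and $X(g)\in\D(E)$.

If $H$ is elementary and $\norm{H}\leq1$, then $I(H)_T=32\sum_kh_kr_ky_k$, where $|h_k|\leq1$ and $h_k$ depends only on $(r_j)_{j>k}$. Let $(\zeta_k)$ be independent uniform variables on $[-1,1]$, independent of $(r_k)$, and put $\tilde h_k=\operatorname{sign}(h_k-\zeta_k)$. Then $(\tilde h_kr_k)$ is a Rademacher sequence, and $\Exp[\tilde h_k\mid r]=h_k$. Jensen's inequality and Fatou's lemma give $\Exp\norm{I(H)_T}\leq32C_0$. So $X$ is a good integrator.

\textbf{Step 2: the coefficients.} Choose $f_k\in E'$ of norm one with $\inner{f_k}{y_k}=\norm{y_k}$. For a $4$-Lipschitz function $\psi:\R\to[-1,1]$ define $\varphi:E\to c_0$ by
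\[
\varphi(x)_k=\tfrac1{32}\,\rho(v_k)\,\psi\bigl(\inner{f_{k+1}}{x}/v_{k+1}\bigr).
\]
If $\norm{x-y}=u$, then $|\varphi(x)_k-\varphi(y)_k|\leq\rho(v_k)\min(1,u/v_k)\leq\rho(u)$.

A process $Y\in\D(E)$ with $Y_0=0$ solves \eqref{eqBad} exactly when it is constant on $[t_1,T]$ and on each $[t_{k+1},t_k)$, and
\[
Y_{t_k}=Y_{t_{k+1}}+v_k\psi(w_{k+1})\,r_k\frac{y_k}{\norm{y_k}},\qquad\text{where }w_k=\frac{\inner{f_k}{Y_{t_k}}}{v_k}.
\]
In that case $\norm{Y_{t_{k+1}}}\leq\sum_{j>k}v_j=v_k/7$, and therefore
\begin{equation}\label{eqRec}
|w_k-r_k\psi(w_{k+1})|\leq\tfrac17 .
\end{equation}

\textbf{Step 3: two solutions.} Let $\psi(w)=1\wedge2|w|$. Then $Y=0$ is a solution. So is $Y_t=\sum_{t_k\leq t}v_kr_ky_k/\norm{y_k}$, because for this process $|w_k|\geq\frac67$ and $\psi(w_k)=1$.

\textbf{Step 4: no solution.} Let $\psi=-1$ on $(-\infty,\frac14]$, let $\psi=1$ on $[\frac34,\infty)$, and let $\psi$ be affine in between. Suppose that $Y$ is a solution, and put $s_k=\psi(w_k)$. This is a function of $(r_j)_{j\geq k}$. By \eqref{eqRec}, if $|s_{k+1}|=1$ then $s_k=r_ks_{k+1}$, and if $r_ks_{k+1}\leq0$ then $s_k=-1$. As $r_k$ is independent of $s_{k+1}$,
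\[
\Prob(|s_k|<1)\leq\tfrac12\,\Prob(|s_{k+1}|<1).
\]
Iteration shows that all these probabilities vanish. Hence $|s_1|=1$ and $s_1=r_1\cdots r_ns_{n+1}$ a.s. for every $n$. It follows that $\Exp[s_1\mid r_1,\dots,r_{n-1}]=0$ for every $n$. By martingale convergence $s_1=0$, a contradiction.
\end{proof}

\section{Applications to Stochastic Evolution Equations}\label{secApp}

Let $X$ be a cylindrical semimartingale on $\Phi$ with $X_0=0$. We call a norm on $\Phi\otimes E$ \emph{ideal} if $\norm{\phi\otimes x}\leq C\norm{\phi}\norm{x}$ and $\norm{Bg}\leq\norm{B}\norm{g}$ for all $B\in\mathcal L(E)$, where $B$ acts on the second factor. Let $G$ be the completion under such a norm. By density, a strongly continuous family of operators on $E$ acts strongly continuously on $G$.

Let $A$ generate a $C_0$-semigroup $S$ on $E$, and let $\eta$ be an $\mathcal F_0$-measurable $E$-valued random variable. The mild form of $dY=(AY+b(Y))\,dt+F(Y)\,dX$, $Y_0=\eta$, requires that for each $t$, a.s.,
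\begin{equation}\label{eqSEE}
Y_t=S(t)\eta+\int_0^tS(t-s)b(Y)_s\,ds+\int_0^tS(t-s)F(Y)_s\,dX^E_s .
\end{equation}
We transfer Theorem \ref{thmOsg} to this equation by the dilation method of \cite{HS,FTT}.

\begin{theorem}\label{thmSEE}
Assume that $X^E$ is a good integrator on $G$, and that $S(t)=PR(t)J$ for a $C_0$-group $R$ on $E$ and $P,J\in\mathcal L(E)$. Let $b$ and $F$ be coefficients, with values in $E$ and $G$, whose modulus $\rho$ is an Osgood modulus for $E$. Then \eqref{eqSEE} has exactly one solution in $\D(E)$. It depends continuously on $\eta$ for convergence in probability.
\end{theorem}
\begin{proof}
Passing to the good integrator $(x,g)\mapsto tx+X^E_t(g)$ on $E\oplus G$, we may assume $b=0$. Bounded operators on $E$ commute with the integral, by the elementary case and (K1). The map
\[
\widetilde F(Z)_s=R(-s)J\,F(PR(\cdot)Z)_s
\]
is a coefficient whose modulus is a multiple of $\rho$. By Theorem \ref{thmOsg} the equation $Z=J\eta+\int\widetilde F(Z)\,dX^E$ has a unique solution, which is continuous in $\eta$. Then $Y_t=PR(t)Z_t$ solves \eqref{eqSEE}.

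Conversely, given a solution $Y$, put $Z=J\eta+\int R(-s)JF(Y)_s\,dX^E_s$. Then $Y=PR(\cdot)Z$, so $Z$ solves the equation above. This proves uniqueness.
\end{proof}

\begin{corollary}\label{corHil}
Let $E$ be a Hilbert space and $\norm{S(t)}\leq e^{ct}$. Let $X$ be any real-valued good integrator on a separable Banach space $\Phi$, and let $G=\gamma(E,\Phi)$. If $b$ and $F$ have a modulus with $\int_0^1u\rho(u)^{-2}du=\infty$, then \eqref{eqSEE} has a unique solution in $\D(E)$.
\end{corollary}
\begin{proof}
In finite dimensions $S$ extends to a group. Otherwise, by the Sz.-Nagy theorem, $e^{-ct}S(t)$ dilates to a unitary $C_0$-group on a separable Hilbert space, which we identify with $E$. Apply Theorem \ref{thmSEE} with Propositions \ref{propMod} and \ref{propHil}.
\end{proof}

The integral condition cannot be weakened, by Theorem \ref{thmOsg}(2) with $E=\R$ and $A=0$.

\begin{corollary}
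Let $E=L^p(\mathcal O)$, where $\mathcal O\subseteq\R^d$ is open and $2\leq p<\infty$. Let $S$ be positive with $\norm{S(t)}\leq e^{ct}$. Let $X$ be any cylindrical L\'evy process on $\Phi$ for the given filtration. Let $G$ be defined by any ideal norm for which $g\mapsto X^E_T(g)$ is continuous in probability. If $b$ and $F$ have a modulus with $\int_0^1u^{p-1}\rho(u)^{-p}du=\infty$, then \eqref{eqSEE} has a unique solution in $\D(E)$.
\end{corollary}
\begin{proof}
By Fendler's theorem \cite{Fe}, $e^{-ct}S(t)=PR(t)J$ with $P,J$ bounded and $R$ a $C_0$-group of positive isometries on some $L^p$-space. The closed sublattice generated by $\bigcup_tR(t)JE$ is a separable $R$-invariant $L^p$-space. Its direct sum with $E$ is isomorphic to $E$. Extending $R$ by the identity, we may therefore take $R$ to act on $E$. Apply Theorem \ref{thmSEE} with Propositions \ref{propMod} and \ref{propLevy}.
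\end{proof}

\section{Final Remarks and Comparison With Other Theories of Stochastic Equations}\label{secFin}

M\'etivier and Pellaumail \cite{MP} solve Lipschitz equations in Banach spaces for integrators that satisfy an $L^2$-estimate with a control process. Bichteler \cite{Bi} shows that in finite dimensions moment estimates can always be obtained by a change of measure. Example \ref{exCauchy} shows that this is false for cylindrical good integrators. The absence of $c_0$ also appears in the integration theory of Brooks and Dinculeanu \cite{Di}, where the integrator is bounded in $L^p$ for some $p\geq1$. Theorem \ref{thmInt} is a counterpart for boundedness in probability.

The notion of good integrator used here, including its vector-valued form, goes back to Kurtz and Protter \cite{KP}. They prove uniqueness under a uniform estimate on short time intervals, and obtain solutions by weak convergence under compactness conditions. Theorem \ref{thmOsg} constructs solutions on the given probability space with neither hypothesis, and shows that some extra hypothesis is needed precisely when $E$ contains $c_0$.

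For finite dimensional semimartingales, Lowther \cite{Lo} proves the Lipschitz theorem by combining an adaptive scheme with a Gronwall lemma in probability. We owe the plan of Proposition \ref{propWell} to that argument. The closest recent work is \cite{BCJR}, to which the case of Corollary \ref{corHil} with a cylindrical L\'evy process on a Hilbert space and Lipschitz coefficients is due. For diffusions in finite dimensions, condition \eqref{eqOsg} with $q=2$ goes back to Watanabe and Yamada \cite{WY}. The Rademacher argument in Theorem \ref{thmConv} is related to the It\^o--Nisio theorem in Skorokhod space of Basse-O'Connor and Rosi\'nski \cite{BaR}. To our knowledge, Theorems \ref{thmLip} and \ref{thmOsg} are new.

Our results concern c\`adl\`ag solutions. Theorem \ref{thmLip} reduces their existence to a property of the linear equation, and we do not determine all semigroups that have this property. Some restriction is necessary: Veraar and van Winden \cite{VW} show that stochastic convolutions with a general $C_0$-semigroup can fail to have continuous versions, even in a Hilbert space and for a scalar Brownian motion.

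\end{document}
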